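\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\K}{\mathbb K}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Free}{\mathcal F}
\newcommand{\sO}{\mathscr O}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sI}{\mathscr I}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\ac}{\textup{!`}}
\newcommand{\lc}[1]{#1^{2}}
\newcommand{\tc}[1]{{}^{2}#1}
\newcommand{\Com}{\mathcal{C}om}
\newcommand{\Lie}{\mathcal{L}ie}
\newcommand{\As}{\mathcal{A}s}
\newcommand{\Perm}{\mathcal{P}erm}
\newcommand{\Prelie}{\mathcal{P}re\mathcal{L}ie}
\newcommand{\Postlie}{\mathcal{P}ost\mathcal{L}ie}
\newcommand{\Dias}{\mathcal{D}ias}
\newcommand{\Dend}{\mathcal{D}end}
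\newcommand{\Trias}{\mathcal{T}rias}
\newcommand{\Tridend}{\mathcal{T}ri\mathcal{D}end}
\newcommand{\Comtrias}{\mathcal{C}om\mathcal{T}rias}
\newcommand{\Leib}{\mathcal{L}eib}
\newcommand{\Zinb}{\mathcal{Z}inb}
\newcommand{\Pois}{\mathcal{P}ois}
\newcommand{\Nil}{\mathcal{N}il}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newtheorem{defnalpha}{Definition}
\renewcommand{\thedefnalpha}{\Alph{defnalpha}}

\begin{document}

\title{Koszulness and freeness of operads of compatible structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
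We characterize the binary quadratic operads $\Pc$ for which the operad $\lc\Pc$ of two linearly compatible structures is Koszul, and the Koszul ones for which $\lc\Pc$ is free over $\Pc$. Both criteria are given by complexes of trees which are indexed by partitions and involve only $\Pc$. It follows that both parts of a conjecture of V.~Dotsenko are false in general, but true for fourteen classical operads. We also extend a theorem of H.~Strohmayer to a larger class of operads and to any number of structures, covering Poisson and Leibniz algebras, and we show that the operad of $k$ compatible permutative products is Koszul exactly when $k\leq 2$.
\end{abstract}

\maketitle

\section*{Introduction}

Two associative products $\circ$ and $\bullet$ on one vector space span a pencil of products. Every member of the pencil is associative precisely when
\[
(a\circ b)\bullet c+(a\bullet b)\circ c=a\circ(b\bullet c)+a\bullet(b\circ c).
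\]
Any quadratic identity can be polarized in this way, and for any number of products.

\begin{defnalpha}
Let $\Pc$ be a binary quadratic operad. We call $k$ structures of $\Pc$-algebra on a vector space \emph{linearly compatible} if their linear combination with indeterminate coefficients satisfies the relations of $\Pc$. The operad of such $k$-tuples is written $\Pc^k$. Its Koszul dual ${}^k(\Pc^!)$ is the operad of $k$ \emph{totally compatible} $\Pc^!$-structures.
\end{defnalpha}

The operad $\lc\Lie$ was studied by V.~Dotsenko and A.~Khoroshkin in \cite{DK07}. In \cite{Str08}, H.~Strohmayer defined $\lc\Pc$ in general. He proved that it is Koszul if $\Pc^!$ is the linearization of a weakly associative basic-set operad whose partition posets have totally semimodular maximal intervals. V.~Dotsenko then conjectured \cite[\S7.4, Conjecture 2 of the arXiv version]{Dot09} that for every Koszul operad $\Pc$
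\begin{enumerate}
\item the operad $\lc\Pc$ is Koszul, and
\item free $\lc\Pc$-algebras are free as $\Pc$-algebras.
\end{enumerate}
The second statement is known for $\As$ and $\Lie$ \cite{Dot09}. In \cite[Theorem 5]{Dot11} the first was proved by Gr\"obner bases in a setting where the normal monomials of $\Pc^!$ are combs joining the root to the first leaf. More than two structures are treated for $\Lie$ in \cite{DK10,Gon16}, and for certain other operads in \cite{GGZ23}. The operad $\lc\Pc$ is the Manin black product of $\Pc$ and $\lc\Lie$ \cite{Str08}, and B.~Vallette showed, with other factors, that Manin products may destroy Koszulness \cite{Val08}.

Our purpose is to decide exactly when each of the two statements holds. To a partition $\pi$ we attach a small subquotient $C_\pi(\Pc)$ of the bar complex of $\Pc$. For every Koszul $\Pc$ we compute the homology of the cobar complex which tests the Koszulness of $\lc\Pc$:
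\[
H_*\bigl(\Omega((\lc\Pc)^{\ac})(n)\bigr)\cong\bigoplus_{\pi}H_*(C_\pi(\Pc))\otimes\bigotimes_{B\in\pi}\K^{|B|-1},
\]
the sum being over the partitions of $\{0,1,\dotsc,n\}$. The same sum over the partitions of $\{1,\dotsc,n\}$ governs freeness. This gives necessary and sufficient conditions for (1) and for (2), and shows that (2) implies (1); see Theorem \ref{main}. Both statements fail for every nontrivial nilpotent Koszul operad, and they can fail when $\Pc^!$ is weakly associative. Both hold for the fourteen operads of Corollary \ref{fourteen}.

For $k\geq3$ we obtain a sufficient condition, not a characterization. Theorem \ref{allk} gives Koszulness and freeness for all $k$ under a hypothesis which involves neither set operads nor Gr\"obner bases and which is implied by those of \cite{Str08} and by the comb condition above. It also applies to Poisson algebras, and the proof adapts to Leibniz algebras. The number of structures does matter: $\lc\Perm$ is Koszul and $\Perm^3$ is not.

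Our method is to use sheaves on the projective space which parametrizes the structures. Diagonals in powers of a variety and Castelnuovo--Mumford regularity are classical tools for syzygies of coordinate rings, see \cite{IM94,Laz04}. The idea of studying an operad through the twisted algebra obtained by marking one input is taken from A.~Khoroshkin \cite{Kho18}, and the complexes $C_\pi$ resemble the complexes of trees with two kinds of vertices of M.~Kontsevich and Y.~Soibelman \cite{KS00}.

Section \ref{s1} collects what we need about Koszul complexes and defines $\Pc^k$. Section \ref{s2} introduces the complexes $C_\pi$ and proves the criteria for two structures. Section \ref{s3} deals with any number of structures, and Section \ref{s4} contains the examples and counterexamples.

The ground field $\K$ has any characteristic. Operads satisfy $\Pc(0)=0$ and $\Pc(1)=\K$, and their components are finite dimensional. We put $[n]=\{1,\dotsc,n\}$ and $[n]_0=\{0\}\cup[n]$, and $\det E$ is the top exterior power of $\K^E$. A chain complex is called \emph{discrete} if its homology lies in degree $0$. The sign twists caused by operadic suspension are left out of the notation.

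\section{Compatible structures and Koszul complexes}\label{s1}

\subsection{Trees and Koszul operads}

We write $\Pc(I)$ for the operations with inputs indexed by a finite set $I$, and $\overline\Pc$ for the part of $\Pc$ of arity at least $2$. The blocks of a partition of an ordered set are ordered by their minima. With this convention the composition product
\[
(M\circ N)(n)=\bigoplus_{\{B_1,\dotsc,B_r\}}M(r)\otimes N(B_1)\otimes\dotsb\otimes N(B_r),
\]
summed over the partitions of $[n]$, makes sense for sequences of vector spaces without group actions \cite{DK10}.

Let $\Tc_n$, $n\geq2$, be the set of rooted trees with leaves labeled by $[n]$ in which every vertex has at least two inputs. The \emph{legs} of a tree are its leaves and its output, which gets the label $0$. By an \emph{edge} we mean an internal edge, and $E(T)$ is the set of edges. The root is at the bottom. Contraction of edges makes $\Tc_n$ a poset, and $T\mapsto\Pc(T)=\bigotimes_v\Pc(v)$ a functor on it. Here $\Pc(v)$ is $\Pc$ evaluated on the inputs of the vertex $v$.

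Let $\Pc$ be binary quadratic. Its \emph{bar complex} is
\[
B(\Pc)(n)=\bigoplus_{T\in\Tc_n}\det E(T)\otimes\Pc(T),
\]
graded by the number of edges, with the differential contracting one edge. The cycles of top degree form the cooperad $\Pc^{\ac}$, which is the linear dual of $\Pc^!$. The operad is \emph{Koszul} if there is no other homology. The \emph{cobar complex} $\Omega(\Pc^{\ac})$ is spanned by trees decorated by $\Pc^{\ac}$. A vertex with $r$ inputs has degree $r-2$, the differential splits one vertex, and $H_0=\Pc$.

A left $\Pc$-module $F$ with $F(0)=0$ has a \emph{Koszul complex} $K(F)=\Pc^{\ac}\circ F$. The terms with $r+1$ factors from $F$ have degree $r$, and the differential multiplies two of these factors. We use the following standard result \cite{GK94,Fre04,LV12}.

\begin{thm}\label{standard}
For a binary quadratic operad $\Pc$ the following are equivalent: $\Pc$ is Koszul; $\Pc^!$ is Koszul; $\Omega(\Pc^{\ac})$ is discrete; $(\Pc^{\ac}\circ\Pc)(n)$ is acyclic for all $n\geq2$.
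\end{thm}

Whether or not $\Pc$ is Koszul, $(\Pc^{\ac}\circ\Pc)(n)$ is exact in degrees $0$ and $1$ for $n\geq2$, since this only restates the presentation of $\Pc$. The twisted product $\Pc^{\ac}\circ\Omega(\Pc^{\ac})$ is always acyclic in arities $n\geq2$.

\subsection{Free left modules}

\begin{defn}
A left $\Pc$-module $F$ is \emph{free} if there are subspaces $G(n)\subset F(n)$ for which $\Pc\circ G\to F$ is bijective.
\end{defn}

Let $D=\overline\Pc\circ_\Pc F$. Thus $D(n)$ is spanned by formal expressions $p(f_1,\dotsc,f_r)$ with $r\geq2$, in which operations may be moved between $p$ and the $f_i$. The image of $D\to F$ consists of the \emph{decomposable} elements.

\begin{lemma}\label{twoterm}
Let $\Pc$ be Koszul and $n\geq 2$, and suppose that $\Pc\circ G\to F$ is bijective in arities less than $n$. Then $D(n)\cong(\overline\Pc\circ G)(n)$, and $K_{\geq1}(F)(n)$ is a resolution of $D(n)$. The same holds with coefficients in a commutative $\K$-algebra, if the $G(j)$ are free modules over it. Over $\K$, a left module $F$ is free if and only if $K(F)$ is discrete.
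\end{lemma}

\begin{proof}
Both $D(n)$ and $K_{\geq1}(F)(n)$ depend only on the arities less than $n$. We may therefore assume that $F=\Pc\circ G$ with $G(n)=0$. Then $D(n)=F(n)$, and $K(F)=K(\Pc)\circ G$ is acyclic in arity $n$. This proves the first assertions.

Consequently, if $F$ is free in arities less than $n$, then $K(F)(n)$ is discrete if and only if $D(n)\to F(n)$ is injective. This is the condition for freeness in arity $n$, with $G(n)$ any complement of the image. The last assertion follows by induction.
\end{proof}

\begin{rem}\label{algebras}
Let $\Pc\to\Qc$ be a morphism of operads in characteristic $0$, with $\Pc$ Koszul. Then $\Qc$ is a free left $\Pc$-module if and only if all free $\Qc$-algebras are free $\Pc$-algebras. In one direction, the complements $G(n)$ can be chosen equivariantly. In the other, $K(\Qc)(n)$ is the multilinear part of the complex computing the $\Pc$-homology of the free $\Qc$-algebra on $n$ generators.
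\end{rem}

\subsection{The operads $\Pc^k$}

Let $V$ be a vector space of dimension $k$ with a fixed basis, let $S^w$ be its $w$-th symmetric power, and put $\Gamma_w=(S^w)^*$. The transpose of multiplication is a coproduct $\Gamma_{w+w'}\to\Gamma_w\otimes\Gamma_{w'}$.

\begin{defn}
For a binary quadratic operad $\Pc=\Free(E)/(R)$ we put
\[
\Pc^k=\Free(E\otimes V^*)/(R\otimes\Gamma_2),
\]
where $\Free(E\otimes V^*)(3)=\Free(E)(3)\otimes V^*\otimes V^*$ and $\Gamma_2\subset V^*\otimes V^*$ is the space of symmetric tensors.
\end{defn}

For $k=2$ this is the operad of \cite{Str08}. Every $\lambda\in V^*$ gives a morphism $\Pc\to\Pc^k$ by $\mu\mapsto\mu\otimes\lambda$. We say that $\Pc^k$ is \emph{free over} $\Pc$ if it is a free left module for one, and hence by $GL(V)$-symmetry for every, $\lambda\neq0$.

The next description goes back to \cite{Str08}. We give the direct argument, because the comparison of Manin and Hadamard products requires some care \cite{DGK26}.

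\begin{prop}\label{dual}
We have $(\Pc^k)^!(n)=\Pc^!(n)\otimes S^{n-1}$ and $(\Pc^k)^{\ac}(n)=\Pc^{\ac}(n)\otimes\Gamma_{n-1}$. If $\Pc^k$ is Koszul, then so is $\Pc^j$ for $1\leq j\leq k$.
\end{prop}

\begin{proof}
The annihilator of $R\otimes\Gamma_2$ is spanned by $R^\perp\otimes V\otimes V$ and by the relations which interchange the vectors at two adjacent vertices. The transpositions along the edges of a tree generate all permutations of its vertices. Hence the quotient by the latter relations is $\Free(\Pc^!(2))(n)\otimes S^{n-1}$, and the former reduce it to $\Pc^!(n)\otimes S^{n-1}$. Finally, the cobar complex for $j$ is a direct summand of the one for $k$, by the multigrading which comes from the basis of $V$.
\end{proof}

\section{Partitions of legs and two compatible structures}\label{s2}

\subsection{The complexes $C_\pi$}

Let $J$ be $[n]_0$ or $[n]$. A vertex of $T\in\Tc_n$ is \emph{occupied} if it carries a leg from $J$, and \emph{bare} otherwise. Grouping the elements of $J$ by the vertex which carries them gives a partition $\pi_J(T)$ of $J$. Contracting an edge merges two blocks if both of its ends are occupied, and otherwise leaves $\pi_J(T)$ unchanged.

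\begin{defn}
For a partition $\pi$ of $J$ let
\[
C_\pi(\Pc)=\bigoplus_{\pi_J(T)=\pi}\det E(T)\otimes\Pc(T),
\]
graded by the number of bare vertices. The differential is the sum of the contractions of those edges which have a bare end. We call $\pi$ \emph{admissible} if none of its blocks is a singleton.
\end{defn}

\begin{ex}\label{three}
Let $\pi$ be an admissible partition of $[n]_0$. If it has at most two blocks, there are no bare vertices. If $\pi=\{B_0,B_1,B_2\}$ with $0\in B_0$, then only one tree has positive degree. It has a bare binary vertex joined to the three occupied ones. So $H_1(C_\pi(\Pc))$ consists of the elements of
\[
\Pc(|B_0|)\otimes\Pc(2)\otimes\Pc(|B_1|)\otimes\Pc(|B_2|)
\]
which are killed by each of the three contractions.
\end{ex}

\begin{lemma}\label{root}
If $C_\rho(\Pc)$ is discrete for all admissible partitions $\rho$ of $[j]$ with $j<n$, then $C_\pi(\Pc)$ is discrete for all admissible partitions $\pi$ of $[n]_0$.
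\end{lemma}

\begin{proof}
Filter $C_\pi(\Pc)$ by the number of edges at the root vertex. The contraction of such an edge raises this number, because its upper end is bare. The associated graded complex is a sum of complexes $\Pc(d)\otimes C_{\rho_1}(\Pc)\otimes\dotsb\otimes C_{\rho_r}(\Pc)$, where $\rho_i$ consists of the blocks in the $i$-th subtree. Each subtree has fewer than $n$ leaves, since the block of $0$ contains a leaf.
\end{proof}

\subsection{Decomposition of the cobar complex}

In the rest of this section $V$ has the basis $x,y$, and $L=\Omega((\lc\Pc)^{\ac})$. A vertex of $L$ with $r$ inputs is decorated by $\Pc^{\ac}(r)\otimes\Gamma_{r-1}$. We use the basis of $\Gamma_{r-1}$ dual to the monomials, and call the vertex \emph{pure} if it carries the element dual to $x^{r-1}$. The trees all of whose vertices are pure form the suboperad $\Omega(\Pc^{\ac})$.

The trees with a pure root vertex span a subcomplex of $L$. Let $L'$ be the quotient, so that $L'(1)=\K$. The transpose of multiplication by $y$ identifies $\Gamma_{r-1}$ modulo its pure element with $\Gamma_{r-2}$, compatibly with the coproduct. We can therefore describe both complexes at once. Put $L_J=L(n)$ for $J=[n]_0$ and $L_J=L'(n)$ for $J=[n]$. Then
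\begin{equation}\label{LJ}
L_J=\bigoplus_{T\in\Tc_n}\bigotimes_{v}\Pc^{\ac}(v)\otimes\Gamma_{f(v)-2},
\end{equation}
where $f(v)\geq2$ counts the edges at $v$ together with the legs from $J$ at $v$.

\begin{prop}\label{decomposition}
Let $\Pc$ be a binary Koszul operad, $n\geq2$, and $J=[n]_0$ or $J=[n]$. Then
\[
H_*(L_J)\cong\bigoplus_{\pi}H_*(C_\pi(\Pc))\otimes\bigotimes_{B\in\pi}\Gamma_{|B|-2},
\]
where $\pi$ runs over the admissible partitions of $J$.
\end{prop}

\begin{proof}
For a functor $A$ from $\Tc_n$ to cochain complexes put
\[
\langle A\rangle=\bigoplus_{T\in\Tc_n}\det E(T)\otimes\Pc(T)\otimes A(T).
\]
The terms coming from $A^i(T)$ have homological degree $|E(T)|-i$, and the differential is that of $A$ plus the contraction of edges. Filtering by $|E(T)|$ shows that $\langle-\rangle$ preserves quasi-isomorphisms. We shall write $L_J$ in this form and then simplify the functor.

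\smallskip
\emph{Step 1.} Since $\Pc$ is Koszul, the inclusion of cooperads $\Pc^{\ac}\to B(\Pc)$ is a quasi-isomorphism. We may thus replace each $\Pc^{\ac}(v)$ in \eqref{LJ} by $B(\Pc)(v)$. A tree with a tree inserted into each vertex is the same as a tree $T$ with a set $Z\subset E(T)$ of cut edges. Hence $L_J\simeq\langle A\rangle$, where
\[
A^j(T)=\bigoplus_{Z\subset E(T),\ |Z|=j}\det Z\otimes\bigotimes_{c}\Gamma_{f(c)-2}.
\]
Here $c$ runs over the components of $T$ cut along $Z$, and $f(c)\geq2$ counts the edges from $Z$ and the legs from $J$ at $c$. The differential of $A$ cuts one more edge and applies the coproduct. The map $A(T)\to A(T/e)$ is the projection which kills the terms with $e\in Z$.

\smallskip
\emph{Step 2.} Let $X=\Proj\K[x,y]$, and let $X^T$ be the product of one copy of $X$ for each vertex of $T$. Let $\ell_v$ be the number of legs from $J$ at $v$, and put
\[
\sL_T=\boxtimes_v\,\sO(-\ell_v),\qquad \Psi(T)=R\Gamma(X^T,\sL_T).
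\]
An edge $e$ defines the divisor $\Delta_e\cong X^{T/e}$ on which the coordinates of its two ends agree, and $\sL_T$ restricts to $\sL_{T/e}$ there. We compute $R\Gamma$ by Godement resolutions, so that $\Psi$ is a functor to complexes. We claim that $A\simeq\Psi[1]$ as functors.

Since $T$ is a tree, the $\Delta_e$ have simple normal crossings. Write $\Delta_Z=\sum_{e\in Z}\Delta_e$, and filter $\sL_T$ by the subsheaves $\sI_j=\sum_{|Z|=j}\sL_T(-\Delta_Z)$. In local equations of the $\Delta_e$, the subsheaf $\sI_j$ is generated by the squarefree monomials of degree $j$. Therefore
\[
\sI_j/\sI_{j+1}=\bigoplus_{|Z|=j}\sL_T(-\Delta_Z)\big|_{\bigcap_{e\notin Z}\Delta_e}.
\]
The intersection is a product of $j+1$ copies of $X$, one for each component $c$. Fix an isomorphism $\sO(-\Delta)\cong\sO(-1)\boxtimes\sO(-1)$ on $X\times X$, and use it for every edge, with the lower end first. The summand for $Z$ becomes $\boxtimes_c\,\sO(-f(c))$. By Serre duality $H^1(X,\sO(-f))=\Gamma_{f-2}$, and $H^0$ vanishes. The components not containing the root correspond to the edges in $Z$, so the K\"unneth signs give the factor $\det Z$. Thus $\sI_j/\sI_{j+1}$ has cohomology only in degree $j+1$, where it is $A^j(T)$.

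The connecting map from $Z$ to $Z\cup\{e\}$ acts only on the component which is cut by $e$. There it comes from the sequence
\[
0\to\sO(-f',-f'')\to\sO(1-f',1-f'')\to\sO_\Delta(2-f'-f'')\to0
\]
on $X\times X$. It is Serre dual to the restriction of sections of $\sO(f'-2,f''-2)$ to the diagonal, which is multiplication of polynomials. So, up to one universal sign, the connecting maps are the differential of $A(T)$. Restriction to $\Delta_e$ preserves the filtrations. It kills the summands with $e\in Z$ and is the identity on the others, so it induces the map $A(T)\to A(T/e)$.

To obtain natural quasi-isomorphisms, let $\Psi_j\subset\Psi$ be the subcomplex given by $\sI_j$, and define a subfunctor $\Psi'$ by
\[
(\Psi')^{j+1}=\{z\in(\Psi_j)^{j+1}: dz\in\Psi_{j+1}\},
\]
where $\Psi_{-1}=\Psi_0=\Psi$. For the induced filtration, the $j$-th graded piece of $\Psi'$ is the truncation $\tau_{\leq j+1}(\Psi_j/\Psi_{j+1})$. Hence the natural maps $\Psi\leftarrow\Psi'\to A[-1]$ are quasi-isomorphisms on graded pieces, when $A$ is filtered by degree. This proves the claim.

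\smallskip
\emph{Step 3.} For any partition $\pi$ of $J$ put $\Phi(\pi)=R\Gamma(X^\pi,\boxtimes_{B\in\pi}\sO(-|B|))$. Restriction to diagonals makes $\Phi$ a functor on the partition lattice of $J$. The projections $X^T\to X^{\pi_J(T)}$ which forget the bare vertices commute with the diagonal embeddings. As $R\Gamma(X,\sO)=\K$, they give a quasi-isomorphism of functors $\Phi\circ\pi_J\to\Psi$.

\smallskip
\emph{Step 4.} The complex $\Phi(\pi)$ is acyclic unless $\pi$ is admissible. In that case its cohomology is $\Gamma_\pi=\bigotimes_B\Gamma_{|B|-2}$, in degree $|\pi|$. Let $\delta_\pi$ be the functor with value $\K$ at $\pi$ and $0$ elsewhere. Distinct partitions with the same number of blocks are incomparable, so $H^m(\Phi)=\bigoplus_{|\pi|=m}\Gamma_\pi\otimes\delta_\pi$.

The functor $\delta_\pi$ has a projective resolution whose $i$-th term is the sum, over the chains $\pi<\pi_1<\dotsb<\pi_i$ of coarser partitions, of the functors represented by $\pi_i$. Hence $\Ext^i(\delta_\pi,\delta_{\pi'})=0$ for $i>|\pi|-|\pi'|$. Suppose inductively that $\tau_{<m}\Phi$ is the sum of its shifted cohomology functors in the derived category. The obstruction to the same statement for $\tau_{\leq m}\Phi$ lies in
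\[
\bigoplus_{r\geq1}\Ext^{r+1}\bigl(H^m(\Phi),H^{m-r}(\Phi)\bigr)=0.
\]
Thus $\Phi\simeq\bigoplus_\pi\Gamma_\pi\otimes\delta_\pi[-|\pi|]$, and the four steps give
\[
L_J\simeq\bigoplus_\pi\Gamma_\pi\otimes\bigl\langle(\delta_\pi\circ\pi_J)[1-|\pi|]\bigr\rangle .
\]
In the last factor a tree has degree $|E(T)|+1-|\pi|$, which is its number of bare vertices. So this factor is $C_\pi(\Pc)$.
\end{proof}

\subsection{The criteria}

\begin{thm}\label{main}
Let $\Pc$ be a binary quadratic operad.
\begin{enumerate}
\item The operads $\lc\Pc$ and $\tc{(\Pc^!)}$ are Koszul if and only if $\Pc$ is Koszul and $C_\pi(\Pc)$ is discrete for every $n\geq2$ and every admissible partition $\pi$ of $[n]_0$.
\item Let $\Pc$ be Koszul. Then $\lc\Pc$ is free over $\Pc$ if and only if $C_\pi(\Pc)$ is discrete for every $n\geq2$ and every admissible partition $\pi$ of $[n]$. In this case $\lc\Pc$ is Koszul.
\end{enumerate}
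\end{thm}

\begin{proof}
The spaces $\Gamma_{|B|-2}$ in Proposition \ref{decomposition} are nonzero. So (1) follows from that proposition, Proposition \ref{dual} and Theorem \ref{standard}. For the same reason, the condition in (2) says that $L'$ is discrete.

Cutting off the largest pure subtree at the root shows that $L=\Omega(\Pc^{\ac})\circ L'$ as a graded left module. Filter the twisted product $\Pc^{\ac}\circ L$ by the number of factors from $L'$. The associated graded complex is $(\Pc^{\ac}\circ\Omega(\Pc^{\ac}))\circ L'$, so $\Pc^{\ac}\circ L\simeq L'$.

Suppose that $L'(j)$ is discrete for all $j<n$. By Lemma \ref{root} and Proposition \ref{decomposition}, $L(j)$ is discrete for all $j\leq n$. Then $L\to\lc\Pc$ is a quasi-isomorphism in these arities, and
\[
K(\lc\Pc)(n)\simeq(\Pc^{\ac}\circ L)(n)\simeq L'(n),
\]
where $\lc\Pc$ is regarded as a left $\Pc$-module. By induction on $n$, the complex $L'$ is discrete if and only if $K(\lc\Pc)$ is, and then $L$ is discrete as well. Lemma \ref{twoterm} and Theorem \ref{standard} now give (2).
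\end{proof}

\section{Koszulness for any number of structures}\label{s3}

\subsection{A freeness condition}

Put $\partial\Pc(I)=\Pc(\{*\}\sqcup I)$. Composition at the input $*$ makes $\partial\Pc$ a twisted associative algebra. Its bar complex on $I$ is the sum of the spaces $\partial\Pc(I_1)\otimes\dotsb\otimes\partial\Pc(I_r)$ over the ordered partitions of $I$. We call $\partial\Pc$ \emph{Koszul} if the homology of this complex is always concentrated in $r=|I|$.

\begin{defn}
An operad $\Pc$ satisfies \emph{condition \textup{(F)}} if there are subspaces $N(r)\subset\Pc(r)$, $r\geq2$, such that for every $n\geq2$ insertion into the second input gives a bijection
\[
\bigoplus_{2\in B\subset[n]\setminus\{1\}}N(n-|B|+1)\otimes\Pc(B)\longrightarrow\Pc(n).
\]
The other inputs receive the labels outside $B$ in increasing order.
\end{defn}

In other words, the operations with two marked inputs form a free right $\partial\Pc$-module through one of them. In characteristic $0$ and for Koszul $\Pc$, the next proposition follows from A.~Khoroshkin's theorem \cite{Kho18} that $\partial(\Pc^!)$ is Koszul if and only if $\partial\Pc$ is a free right $\Pc$-module. We include a proof for any field.

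\begin{prop}\label{twisted}
Let $\Pc$ be binary quadratic. If $\partial(\Pc^!)$ is Koszul, then $\Pc$ is Koszul and satisfies \textup{(F)}.
\end{prop}

\begin{proof}
Write $\Omega=\Omega(\Pc^{\ac})$. A tree consists of the path from the leaf $1$ to the root and of the subtrees, possibly single leaves, attached to this path. The differential does not raise the number of these subtrees, and we filter by it. The associated graded complex of $\Omega(n)$ is
\[
\bigoplus_{\{B_1,\dotsc,B_j\}}Y(j)\otimes\Omega(B_1)\otimes\dotsb\otimes\Omega(B_j),
\]
summed over the partitions of $[n]\setminus\{1\}$, where $Y$ is dual to the bar complex of $\partial(\Pc^!)$. By hypothesis $Y$ is discrete. By induction on $n$ so is $\Omega$, and $\Pc$ is Koszul.

It also follows that $\Pc(n)$ has a filtration with graded pieces $\bigoplus H_0(Y(j))\otimes\bigotimes_i\Pc(B_i)$. Lift the top quotient $H_0(Y(j))$ of $\Pc(j+1)$ to a subspace $W(j)$. The composition map $\bigoplus W(j)\otimes\bigotimes_i\Pc(B_i)\to\Pc(n)$ is bijective on graded pieces, hence bijective. For $N(n)$ we take the sum of the terms with $B_1=\{2\}$.
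\end{proof}

\begin{rem}
Suppose that $\Pc$ has a quadratic Gr\"obner basis in whose leading monomials both vertices lie between the root and the leaf $1$. This is the comb condition of the Introduction. Then (F) holds, with $N$ spanned by the normal monomials in which the leaf $2$ is attached to the path from the root to the leaf $1$.
\end{rem}

We next compare (F) with the hypotheses of \cite{Str08}. A set operad $\Oc$ is \emph{basic-set} if the map $p\mapsto p(p_1,\dotsc,p_r)$ is injective for all $p_1,\dotsc,p_r$. Its poset $\Pi_\Oc(n)$ consists of the partitions of $[n]$ with an element of $\Oc(B)$ on each block $B$. One moves upwards by merging blocks and inserting their decorations into an operation \cite{Val07}. A bounded poset is \emph{totally semimodular} if, inside each of its intervals, two distinct elements which cover a common element are covered by a common element. Such a poset is shellable \cite[Corollary 5.2 and Proposition 2.3]{BW83}, so its proper part has reduced homology only in the top dimension.

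\begin{prop}\label{poset}
Let $\Oc$ be a binary quadratic basic-set operad such that the maximal intervals of $\Pi_\Oc$ are totally semimodular and $\partial\Oc$ is generated by binary operations. Then the linearization of $\partial\Oc$ is Koszul.
\end{prop}

\begin{proof}
Mark the input $1$. The bar complex splits according to the product $\gamma\in\Oc(n)$ of the factors. Let $\Lambda\subset[\hat0,\gamma]$ be the subposet in which all blocks not containing $1$ are singletons. Since $\Oc$ is basic-set, a factorization of $\gamma$ is determined by its chain of partial products. So the summand for $\gamma$ is the reduced chain complex of the proper part of $\Lambda$.

By the hypothesis on generators, each cover in $\Lambda$ adds one letter to the block of $1$. It remains to see that $\Lambda$ is totally semimodular. Let $\alpha\neq\beta$ cover a common element in an interval of $\Lambda$. They are covered by some $\omega$ in the corresponding interval of $\Pi_\Oc(n)$. If $\omega\notin\Lambda$, then $\omega$ arises from each of $\alpha$ and $\beta$ by merging two singletons not containing $1$. The decorated block of $1$ is then the same in $\alpha$, $\omega$ and $\beta$, which contradicts $\alpha\neq\beta$.
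\end{proof}

In a weakly associative operad every operation can be written on every labeled binary tree \cite[Proposition 1.26]{Str08}, so $\partial\Oc$ is generated by binary operations. Thus the hypotheses of the main theorem of \cite{Str08} imply that $\Oc^!$ is Koszul and satisfies (F).

\subsection{Sheaves of left modules}

A coherent sheaf $\sE$ on a projective space is \emph{regular} if $H^i(\sE(-i))=0$ for all $i>0$. A regular sheaf is generated by its global sections and has no higher cohomology. Extensions and tensor products of regular vector bundles are regular. For these facts see \cite[\S1.8]{Laz04}; the proofs work over any field.

\begin{thm}\label{allk}
Let $\Pc$ be a binary Koszul operad satisfying \textup{(F)}, or let $\Pc=\Leib$. Then for every $k$ the operads $\Pc^k$ and ${}^k(\Pc^!)$ are Koszul, and $\Pc^k$ is free over $\Pc$.
\end{thm}

\begin{proof}
We may assume $k\geq2$. Put $\Qc=\Pc^k$ and $X=\Proj S(V)$. Then $\sF=\Qc\otimes\sO(-1)$ is a sheaf of left $\Pc$-modules: for a local generator $\lambda$ of $\sO(-1)\subset V^*\otimes\sO$ and $\mu\in\Pc(2)$ we set
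\[
\mu(q\otimes\lambda,q'\otimes\lambda)=(\mu\otimes\lambda)(q,q')\otimes\lambda,
\]
which does not depend on the choice of $\lambda$. Let $\sD=\overline\Pc\circ_\Pc\sF$, and let $\sG$ be the cokernel of $\sD\to\sF$. We prove by induction on $n$ that
\begin{enumerate}
\item[(a)] $\sD(n)\to\sF(n)$ is the inclusion of a subbundle, and $\sG(n)^\vee$ is regular;
\item[(b)] $(\Qc^{\ac}\circ\Qc)(n)$ is acyclic if $n\geq2$.
\end{enumerate}
This suffices. Indeed (b) gives Koszulness, and the fibre of (a) at a $\K$-point gives freeness by Lemma \ref{twoterm}. For $n=1$ we have $\sG(1)^\vee=\sO(1)$, which is regular.

Let $n\geq2$. On a small affine open set choose sections $\sigma$ of $\sF(j)\to\sG(j)$ for $j<n$. By (a) and Lemma \ref{twoterm}, they identify $\Pc\circ\sG$ with $\sF$ in arities less than $n$, and $(\overline\Pc\circ\sG)(n)$ with $\sD(n)$. In particular $\sD(n)$ is a vector bundle, and it is resolved by $K_{\geq1}(\sF)(n)$. The main point is that
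\[
\sE=\sD(n)^\vee(-1)\quad\text{is regular.}
\]

Assume first that $\Pc$ satisfies (F). Consider an expression $p(f_1,\dotsc,f_r)$ in $\sD(n)$, where $f_i\in\sF(B_i)$ and the blocks are ordered by their minima. Its \emph{level} is the triple $(-|B_1|,|B_2|,r)$, and levels are ordered lexicographically. The spans of the expressions of at least a given level form a filtration of $\sD(n)$ which is defined on all of $X$. Call the expression \emph{normal} if $p\in N(r)$ and $f_i\in\sigma\sG$ for all $i\neq2$. Applying (F) to $(\overline\Pc\circ\sG)(n)$, we see that the normal expressions give a local isomorphism
\begin{equation}\label{normal}
\bigoplus_{\{B_1,\dotsc,B_r\}}N(r)\otimes\sG(B_1)\otimes\sF(B_2)\otimes\sG(B_3)\otimes\dotsb\otimes\sG(B_r)\cong\sD(n).
\end{equation}

An expression can be rewritten with a higher level in each of the following cases.
\begin{itemize}
\item If $f_1$ is decomposable, moving its outer operation into $p$ lowers $|B_1|$.
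\item If some $f_i$ with $i\geq3$ is decomposable, the same move keeps $B_1$ and $B_2$ and raises $r$.
\item If $p$ lies in a summand of (F) with $|B|\geq2$, moving its inner operation into $f_2$ keeps $B_1$ and raises $|B_2|$.
\end{itemize}
So every expression is a sum of normal ones of the same or a higher level. Moreover, changing $\sigma$ alters a normal expression only by terms of higher level. Hence the maps induced by \eqref{normal} on the graded pieces are isomorphisms which do not depend on $\sigma$, and they glue.

For $\Pc=\Leib$, with the identity $[a,[b,c]]=[[a,b],c]-[[a,c],b]$, the left-normed brackets form a basis. So the expressions $[f,\sigma g]$ identify $\sD(n)$ locally with the sum of the bundles $\sF(B)\otimes\sG([n]\setminus B)$. Filter $\sD(n)$ by the spans of the expressions $[f,f']$ in which $f$ has at least a given arity. If $f'$ is decomposable, the identity rewrites $[f,f']$ with a first argument of higher arity. So again the identifications of the graded pieces glue.

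In both cases each graded piece of $\sD(n)$ is a sum of tensor products of one bundle $\sF(j)$ and some bundles $\sG(j')$ with $j'<n$. Since $\sF(j)^\vee(-1)$ is trivial and the $\sG(j')^\vee$ are regular, $\sE$ is regular.

Now put $\sK=K(\sF)(n)^\vee(-1)$. Its terms are
\[
\sK^r=\bigoplus_{\{B_0,\dotsc,B_r\}}\Pc^!(r+1)\otimes\sO(r)\otimes\Qc(B_0)^*\otimes\dotsb\otimes\Qc(B_r)^*.
\]
They have no higher cohomology, and by Proposition \ref{dual} the complex $\Gamma(X,\sK)$ is the linear dual of $(\Qc^{\ac}\circ\Qc)(n)$. The sequence $0\to\sE\to\sK^1\to\sK^2\to\dotsb$ is exact, so $H^{i+1}(\Gamma(X,\sK))=H^i(\sE)=0$ for $i\geq1$. The cohomology in degrees $0$ and $1$ vanishes for every quadratic operad. This proves (b).

The vanishing in degrees $0$ and $1$ says that $\Qc(n)^*\to H^0(\sE)$ is bijective. As $\sE$ is globally generated, we obtain an exact sequence of vector bundles
\[
0\to\sG(n)^\vee(-1)\to\Qc(n)^*\otimes\sO\to\sE\to0.
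\]
Hence $\sD(n)$ is a subbundle of $\sF(n)$. The bijection on sections gives $H^1(\sG(n)^\vee(-1))=0$. For $i\geq2$, the group $H^i(\sG(n)^\vee(-i))$ lies between $H^{i-1}(\sE(1-i))=0$ and $\Qc(n)^*\otimes H^i(\sO(1-i))=0$ in the long exact sequence. This proves (a).
\end{proof}

\section{Examples and counterexamples}\label{s4}

\subsection{Counterexamples}

\begin{prop}\label{nil}
Let $\Pc$ be a binary Koszul operad with $\Pc(d)\neq0$ and $\Pc(d+1)=0$ for some $d\geq2$. Then $\lc\Pc$ is neither Koszul nor free over $\Pc$.
\end{prop}

\begin{proof}
In Example \ref{three} take three blocks of size $d$. Each contraction produces a vertex with $d+1$ inputs and therefore vanishes. So $H_1(C_\pi(\Pc))\neq0$, and we apply Theorem \ref{main}.
\end{proof}

\begin{ex}
Let $\Nil$ be the operad of a commutative product with $(ab)c=0$. It is Koszul, because its dual is free. By Proposition \ref{nil} and Remark \ref{algebras} it disproves both parts of V.~Dotsenko's conjecture.

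The first failure can also be checked by hand. The nonzero components of $\lc\Nil$ have dimensions $1,2,3$. If it were Koszul, the functional equation of \cite{GK94} would give its dual the dimension $510$ in arity $5$. The actual dimension is $5\cdot105=525$. The difference is the number of partitions of $[5]_0$ into three pairs.
\end{ex}

\begin{ex}
Koszulness of $\lc\Pc$ does not imply freeness. Let $\Pc$ have two commutative generators $\mu,\nu$ and the relation $\mu(\nu(a,b),c)=0$. In $\Pc^!$ all composites of two generators vanish, except those with $\nu^*$ inserted into $\mu^*$. The bar complex of $\tc{(\Pc^!)}$ splits according to the underlying tree monomial in $\mu^*,\nu^*$. Each summand is a tensor product over the maximal nonzero submonomials. These are paths with $w\leq3$ vertices, and the corresponding factor is the weight $w$ part of the bar complex of the Koszul algebra $\K[x,y]$. So $\lc\Pc$ is Koszul. It is not free over $\Pc$, since for $\pi=\{\{1,2\},\{3,4\}\}$ the tree $\mu(\nu(1,2),\nu(3,4))$ gives a nonzero class in $H_1(C_\pi(\Pc))$.
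\end{ex}

One might hope that weak associativity is the only hypothesis of \cite{Str08} which is needed besides Koszulness. This is false as well.

\begin{prop}\label{weak}
There is a weakly associative binary Koszul operad $\Oc$ such that $\tc\Oc$ is not Koszul.
\end{prop}

\begin{proof}
A \emph{label} of arity $n\geq2$ is an ordered partition $(I_0,I_1,\dotsc,I_n)$ of $[8]_0$ with $0\in I_0$. Inserting a label $(J_0,\dotsc,J_r)$ into the $i$-th input replaces $I_i$ by $J_1,\dotsc,J_r$ if their union is $I_i$, and gives zero otherwise. Together with a unit, the labels span an operad $\widehat\Oc$. Put $A_0=\{0,1,2\}$, $A_1=\{3,4,5\}$ and $A_2=\{6,7,8\}$. Call a label \emph{bad} if it splits some $A_i$ into three singletons. The bad labels span an ideal, and we let $\Oc$ be the quotient. No binary label is bad, and a ternary label is a composite of binary ones on each of the three binary trees. So $\Oc$ is weakly associative.

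Call an edge of a labeled tree \emph{matched} if the labels at its ends have a nonzero composite in $\widehat\Oc$. Cutting the other edges writes $B(\Oc)$ as a sum of tensor products of complexes $Y_\tau$, indexed by labels $\tau$. Here $Y_\tau$ is spanned by the trees whose legs are the blocks of $\tau$ and whose vertices induce no bad label. Thus $Y_\tau=B(\Com)(n)/\sum_i Z_i$, where $i$ runs over the $A_i$ which $\tau$ splits into singletons, and $Z_i$ is spanned by the trees in which these three legs meet at one vertex.

If $\tau$ is bad and has four blocks, only binary trees remain in $Y_\tau$. Suppose that $\tau$ has at least five blocks. Then every intersection of one or more of the $Z_i$ is acyclic. Indeed, for one of the indices $i$ involved, contracting the edge which separates $A_i$ from the other legs is a bijection from the trees which have this edge to those which do not. By Mayer--Vietoris, $\sum_iZ_i$ is acyclic. Since $\Com$ is Koszul, the homology of $B(\Oc)$ is in all cases concentrated on binary trees. Hence $\Oc$ is binary quadratic and Koszul.

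Let $\Pc=\Oc^!=H_0(\Omega(\Oc^*))$, and regard $\Omega(\Oc^*)$ as the subcomplex of $\Omega(\widehat\Oc^*)$ without bad labels. Let $\mu=(A_0,A_1,A_2)$. Let $\sigma_i$ be the label whose blocks are the three points of $A_i$ and the complement of $A_i$. Then $m_i=d\sigma_i$ is a signed sum of three binary trees. It is nonzero in $\Pc(3)$, since these trees occur in the boundary of no other label.

Let $\tau_i$ be obtained from $\mu$ by splitting $A_i$ into singletons. Of the ten terms of $d\tau_i$, only the composite of $\mu$ and $\sigma_i$ has a bad vertex. From $d^2\tau_i=0$ we see that the composite of $\mu$ and $m_i$ vanishes in $\Pc$. By Example \ref{three}, $m_0\otimes\mu\otimes m_1\otimes m_2$ is a nonzero class in $H_1(C_\pi(\Pc))$ for $\pi=\{A_0,A_1,A_2\}$. Theorem \ref{main} completes the proof.
\end{proof}

This operad is not the linearization of a set operad, and we do not know a basic-set example.

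\subsection{Classical operads}

Definitions of the operads below can be found in \cite{LV12,Val07}.

\begin{cor}\label{ten}
Let $\Pc$ be one of $\Com$, $\Lie$, $\As$, $\Prelie$, $\Postlie$, $\Dend$, $\Tridend$, $\Zinb$, $\Leib$ and $\Pois$. Then $\Pc^k$ is Koszul and free over $\Pc$ for every $k$.
\end{cor}

\begin{proof}
We check the hypothesis of Theorem \ref{allk}. The operads $\Com$, $\As$, $\Perm$, $\Comtrias$, $\Dias$ and $\Trias$ are basic-set with totally semimodular maximal intervals \cite{Val07,CV06}. Their operations are sets or words, possibly with distinguished letters, and can be built from any given letter by adding one letter at a time. So Propositions \ref{poset} and \ref{twisted} apply to their duals $\Lie$, $\As$, $\Prelie$, $\Postlie$, $\Dend$ and $\Tridend$.

The twisted algebra $\partial\Lie$ is free on one generator, which settles $\Com$. The twisted algebra $\partial\Leib$ is generated by $l_a=[a,*]$ and $s_a=[a,*]+[*,a]$, and $l_as_b=0$. The words $s\dotsm s\,l\dotsm l$ in $n$ letters number $(n+1)!=\dim\Leib(n+1)$, so there are no further relations. Being quadratic monomial, $\partial\Leib$ is Koszul. This settles $\Zinb$, and also shows that $\Leib$ is Koszul over any field.

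The operad $\Pois$ is Koszul, see \cite{Dot20} for a quadratic Gr\"obner basis. Denote the first two inputs by $a$ and $b$. A basis of $\Pois(n)$ is given by the products of basic Lie monomials, where the factor containing $b$ has the form $[c_1,[\dotsc[c_r,b]]]$ with letters $c_i$. Let $N$ be spanned by the elements $f\cdot b$, with $f$ a basic Lie monomial containing $a$, and by the elements $[c_1,[\dotsc[c_r,[a,b]]]]$. Substitute for $b$ a basis element $g\cdot h$, where $h$ is the factor containing $b$. In the first case we get $f\cdot g\cdot h$. In the second we get $g\cdot[c_1,[\dotsc[c_r,[a,h]]]]$, plus terms in which the factor containing $b$ is shorter. These leading terms run through the basis exactly once, so (F) holds.
\end{proof}

\begin{rem}
In characteristic $0$, the right $\Pc$-module $\partial\Pc$ is not free for $\Pc=\Pois$, $\Leib$ or $\Perm$ \cite{Kho18}. These operads therefore lie outside Proposition \ref{twisted}, and hence outside both the hypotheses of \cite{Str08} and the comb condition.
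\end{rem}

For the remaining operads we use Theorem \ref{main}. Let $\Sc$ be $\Perm$ or $\Comtrias$. A basis of $\Sc(I)$ consists of the subsets $H\subset I$ with one element, respectively at least one element. We call the elements of $H$ \emph{heads}. The composite $H\circ_iH'$ is $(H\setminus\{i\})\cup H'$ if $i\in H$, and $H$ otherwise.

\begin{prop}\label{heads}
Let $\Pc_0$ be an operad such that $\Pc_0(B\sqcup-)$ is a free left $\partial\Pc_0$-module for every nonempty finite set $B$. If the Hadamard product $\Pc=\Sc\otimes_H\Pc_0$ is a binary Koszul operad, then $\lc\Pc$ is Koszul and free over $\Pc$.
\end{prop}

\begin{proof}
We show that $C_\pi(\Pc)$ is discrete for every partition $\pi$ of $[n]$. In a decorated tree, define the \emph{leader} of a leaf to be the leaf itself, and the leader of a vertex to be the smallest leader among its heads. The input which supplies it is called \emph{leading}. Contractions do not change the leaders of the remaining subtrees.

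Let $w$ count the pairs $(v,e)$ where $v$ is occupied and $e$ is a non-leading edge between $v$ and the root. Contracting a leading edge preserves $w$. Now let $e$ be a non-leading edge with upper end $c$. Its contraction removes $e$ and makes the leading input of $c$ non-leading, so no vertex contributes more to $w$ than before. If $c$ is occupied, its own contribution drops. If $c$ is bare, it has a non-leading input edge, and the contributions of the occupied vertices above that edge drop. Filtering by $w$, we may therefore keep only the contractions of leading edges.

The leading edges join the vertices into chains, and the top vertex of each chain is occupied. The remaining differential preserves the sequence of occupied vertices on each chain and the set of chains attached to it. It also preserves which leaves and attached chains are heads. Once these data are fixed, the attached chains can be distributed freely among the vertices of the chain, subject to each bare vertex receiving at least one. So the complex is a sum of tensor products with one factor for each chain.

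Put $U=\partial\Pc_0$. For a chain with blocks $B_1,\dotsc,B_s$, read upwards, the factor is the normalized bar complex computing
\[
\K\otimes^{\mathbf L}_UM_1\otimes^{\mathbf L}_U\dotsb\otimes^{\mathbf L}_UM_s,
\]
evaluated on the set of attached chains. Here $M_i=\Pc_0(B_i\sqcup\{*\}\sqcup-)$ for $i<s$, and $M_s=\Pc_0(B_s\sqcup-)$. Every $M_i$ is a free left $U$-module, so this complex is discrete.
\end{proof}

\begin{cor}\label{fourteen}
Let $\Pc$ be one of $\Com$, $\Lie$, $\As$, $\Pois$, $\Perm$, $\Prelie$, $\Comtrias$, $\Postlie$, $\Dias$, $\Dend$, $\Trias$, $\Tridend$, $\Leib$ and $\Zinb$. Then both $\lc\Pc$ and $\tc\Pc$ are Koszul, and $\lc\Pc$ is free over $\Pc$.
\end{cor}

\begin{proof}
The list is closed under Koszul duality, so it is enough to treat $\lc\Pc$. The operads not covered by Corollary \ref{ten} are $\Perm$, $\Comtrias$, $\Dias$ and $\Trias$. They are Koszul \cite{Val07,CV06}, and they are the products $\Sc\otimes_H\Com$ and $\Sc\otimes_H\As$. The module $\Com(B\sqcup-)$ is free on one generator, and $\As(B\sqcup-)$ is free on the words which begin and end in $B$. So Proposition \ref{heads} applies.
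\end{proof}

We close by showing that the restriction to two structures in Corollary \ref{fourteen} cannot be removed. The argument uses singularities of generating series, in the manner of M.~Markl and E.~Remm \cite{MR09}.

\begin{prop}
The operads $\Perm^k$ and ${}^k\Prelie$ are Koszul if and only if $k\leq2$.
\end{prop}

\begin{proof}
By Corollary \ref{fourteen} and Proposition \ref{dual}, it suffices to exclude $k=3$. Suppose that $\Perm^3$ is Koszul. Since $\dim\Prelie(n)=n^{n-1}$, the functional equation of \cite{GK94} says that the exponential generating series $f$ of $\Perm^3$ is the compositional inverse of
\[
z(t)=\sum_{n\geq1}(-1)^{n-1}n^{n-1}\binom{n+1}{2}\frac{t^n}{n!}=\tfrac12(\theta+\theta^2)W.
\]
Here $\theta=t\,d/dt$ and $We^W=t$. Put $u=W/(1+W)$. Then $\theta W=u$ and $\theta u=u(1-u)^2$. Hence
\[
z=u-u^2+\tfrac12u^3,\qquad f(z)=t=\frac{u}{1-u}\exp\frac{u}{1-u}.
\]
The cubic has no real critical point and takes the value $\frac12$ at $u=1$. So $f$ continues analytically along $[0,\frac12)$. Its coefficients are nonnegative, so by Pringsheim's theorem it is holomorphic for $|z|<\frac12$.

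The critical points of the cubic are $(2\pm i\sqrt2)/3$. The critical values are $(10\pm2i\sqrt2)/27$, of modulus $2\sqrt3/9<\frac12$. The algebraic function $u(z)$ is not a polynomial, so it is singular at a critical value on the boundary of its disc of convergence. As $z$ approaches this value, $u$ tends to a critical point. There $dz/du$ vanishes, while $dt/du=(1-u)^{-3}\exp\frac{u}{1-u}$ does not. Thus $f'$ is unbounded near a point with $|z|<\frac12$, a contradiction.
\end{proof}

We have not decided the cases $k\geq3$ for $\Comtrias$, $\Dias$ and $\Trias$.

\end{document}
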